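\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}
\begin{document}

\title{Non--Abelian Zero--Mode Interactions in a Quantum Dot:\\
an Exact Solution for Any Number of Flavors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Green function of a finite--size conductor is found exactly for $n$
electron flavors coupled by an arbitrary function of their total $U(n)$
charges, for any spectrum and temperature. Earlier solutions cover charging
and spin--$1/2$ exchange with an axis of symmetry. All dependence on the
levels in the transition weights is carried by one $n\times n$ determinant.
For $U(n)$ symmetric exchange the tunneling density of states follows in a
number of operations polynomial in $n$ and in the number of levels. For a
dense spectrum the Coulomb boson becomes a quantum top. For equidistant
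levels below the Stoner threshold the quasiparticle line tends to the
eigenvalue density of an $n\times n$ random matrix.
\end{abstract}

\maketitle

At energies below the Thouless energy the interaction in a small conductor is
dominated by its spatially uniform (${\bf q}=0$) part. Kamenev and Gefen (KG)
\cite{KG} treated this part non--perturbatively in the charge channel. They
wrote the Green function as the free one times the propagator of a Coulomb
boson, and so connected the zero--bias anomaly \cite{AA} with the Coulomb
blockade. Charge quantization was included in Refs.\ \cite{ET,SYL}. The
universal Hamiltonian \cite{KAA} also contains exchange, for which the
auxiliary field is non--Abelian. After the perturbative study of Ref.\
\cite{KiG}, the tunneling density of states (DOS) was found exactly for
isotropic exchange, with and without a Zeeman field, by Burmistrov, Gefen and
Kiselev \cite{BGK}, for Ising exchange in Ref.\ \cite{NC}, and for uniaxial
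exchange by Sharafutdinov and Burmistrov \cite{SB}.

These solutions, the most general known to us, share two restrictions. The
interaction is at most quadratic in the spin and conserves one of its
components, which excludes biaxial or cubic anisotropy and an anisotropic dot
in a tilted field. Also, the electron has only two internal states, whereas
valley and layer indices give it four or more in silicon and graphene. Models
with $n$ flavors and isotropic exchange have been studied as fermionic matrix
models \cite{AS,Tierz}. Their partition functions are known exactly and their
correlators have been analyzed at large $n$, but all their orbital levels are
degenerate.

Here we remove both restrictions, for an {\em arbitrary} set of levels. The
main result is the Green function given by Eqs.\ (\ref{Z}), (\ref{G}) and
(\ref{w}), which involve no approximation. From it we derive the DOS, the
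non--Abelian counterpart of the Coulomb boson, and the quasiparticle line
shape. We work with multiplets of the flavor group, as was done for spin in
Refs.\ \cite{AR,nano}. The step that makes the general case solvable is the
summation of the thermal transition weights into a single determinant.

Let $\alpha=1,\dots,L$ label orbitals and $a=1,\dots,n$ flavors. The
Hamiltonian is $H=H_0+W$, with
\begin{equation}
H_0=\sum_{\alpha,a}\epsilon_\alpha c^+_{\alpha a}c_{\alpha a},\qquad
W=W(\{E_{ab}\}),\qquad E_{ab}=\sum_\alpha c^+_{\alpha a}c_{\alpha b}.
\label{H}
\end{equation}
Energies are counted from the chemical potential, and $W$ is any Hermitian
polynomial in the $U(n)$ generators $E_{ab}$. By Howe duality \cite{Howe}
these are all the Hermitian operators that are invariant under unitary
changes of the orbital basis. The KG model has $n=1$. With $\beta=1/T$ and
$0<\tau<\beta$, we want
\begin{equation}
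{\cal G}^{ab}_\alpha(\tau)=-\frac1Z\Tr\left[e^{-(\beta-\tau)H}c_{\alpha a}
e^{-\tau H}c^+_{\alpha b}\right],\qquad Z=\Tr e^{-\beta H}.
\label{def}
\end{equation}
There are no terms off--diagonal in $\alpha$, since $H$ conserves the
occupation of each orbital.

We use the following standard facts \cite{FH}. The irreducible
representations $R_\lambda$ of $U(n)$ are labeled by integers
$\lambda_1\ge\dots\ge\lambda_n$; we call such a sequence admissible. Put
$\ell_j=\lambda_j-j+1$. The dimension, the character, and the value of the
Casimir operator $C=\sum_{ab}E_{ab}E_{ba}$ are
\begin{equation}
d_\lambda=\prod_{j<k}\frac{\ell_j-\ell_k}{k-j},\qquad
\chi_\lambda(u)=\frac{\det[u_a^{\ell_j}]}{\det[u_a^{1-j}]},\qquad
C_\lambda=\sum_j\lambda_j(\lambda_j+n+1-2j),
\label{Weyl}
\end{equation}
where $u_a$ are the eigenvalues of $u$. Let $e_i$ be the $i$th unit vector
and $e_I=\sum_{i\in I}e_i$. By the Pieri rule, the product of $R_\lambda$
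with the $r$th antisymmetric power $\Lambda^r$ of $\mathbb{C}^n$ is the sum
of all admissible $R_{\lambda+e_I}$ with $|I|=r$, each taken once.

The Fock space decomposes as $\bigoplus_\lambda R_\lambda\otimes M_\lambda$,
and the sector $\lambda$ has $N=\sum_j\lambda_j$ electrons. The interaction
acts only on $R_\lambda$, as a matrix $W_\lambda$, and $H_0$ acts only on
$M_\lambda$. Let $Z_\lambda$ be the trace of $e^{-\beta H_0}$ over
$M_\lambda$. With $x_\gamma=e^{-\beta\epsilon_\gamma}$ define
\begin{equation}
\sum_m z_mv^m=\prod_\gamma(1+x_\gamma v),\qquad
\sum_m z'_mv^m=\prod_{\gamma\ne\alpha}(1+x_\gamma v).
\label{zm}
\end{equation}
These are the canonical partition functions of a single free flavor. A prime
always means that the level $\alpha$ is omitted, so
$z_m=z'_m+x_\alpha z'_{m-1}$. The trace of $e^{-\beta H_0}$ with a flavor
rotation inserted is
$\prod_a\sum_mz_mu_a^m=\sum_\lambda Z_\lambda\chi_\lambda(u)$. We multiply by
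$\det[u_a^{1-k}]$ and take the coefficient of $\prod_ju_j^{\ell_j}$. This
gives the Jacobi--Trudi determinant,
\begin{equation}
Z=\sum_\lambda Z_\lambda\tr e^{-\beta W_\lambda},\qquad
Z_\lambda=\det_{1\le j,k\le n}\left[z_{\ell_j+k-1}\right].
\label{Z}
\end{equation}

Next we separate the orbital and flavor parts of the Green function. The map
$A(\psi\otimes|b\rangle)=c^+_{\alpha b}\psi$ commutes with $U(n)$. It
therefore takes the sector $\lambda$ into the admissible sectors
$\mu=\lambda+e_i$; this meaning of $\mu$ is kept throughout. Let
$\Gamma_i:R_\lambda\otimes\mathbb{C}^n\to R_\mu$ be the Clebsch--Gordan
projection, normalized by $\Gamma_i\Gamma_i^+=1$, and write
$\Gamma_i^b\psi=\Gamma_i(\psi\otimes|b\rangle)$. Since $R_\mu$ occurs once in
the product, Schur's lemma says that the block of $c^+_{\alpha b}$ between
the two sectors is $\Gamma_i^b\otimes B$, with $B:M_\lambda\to M_\mu$
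independent of $b$. We insert this in Eq.\ (\ref{def}) and use $[H_0,W]=0$ and
$[H_0,c^+_{\alpha b}]=\epsilon_\alpha c^+_{\alpha b}$. The result is
\begin{equation}
{\cal G}^{ab}_\alpha(\tau)=-\frac{e^{-\tau\epsilon_\alpha}}{Z}
\sum_{\lambda,i}\frac{w_{\lambda i}}{d_\mu}D^{ab}_{\lambda i}(\tau),\qquad
D^{ab}_{\lambda i}(\tau)=\tr\left[e^{-(\beta-\tau)W_\lambda}(\Gamma_i^a)^+
e^{-\tau W_\mu}\Gamma_i^b\right].
\label{G}
\end{equation}
Here $w_{\lambda i}=d_\mu\Tr_{M_\lambda}[e^{-\beta H_0}B^+B]$. Because
$\sum_a\tr[(\Gamma^a_i)^+\Gamma^a_i]=d_\mu$, it can also be written as
\begin{equation}
w_{\lambda i}=\sum_a\Tr\left[e^{-\beta H_0}P_\lambda c_{\alpha a}P_\mu
c^+_{\alpha a}\right],
\label{wdef}
\end{equation}
where $P_\lambda$ projects on the sector $\lambda$. The factor $D$ does not
depend on the levels, and $w$ does not depend on the interaction.

To evaluate $w$ we single out the level $\alpha$. Suppose that it holds $r$
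electrons and that the remaining levels are in a multiplet $R_\kappa$. By the
Pieri rule this contributes to Eq.\ (\ref{wdef}) only if
$\lambda=\kappa+e_I$ with $|I|=r$ and $i\notin I$. Hence
\begin{equation}
w_{\lambda i}=\sum_{I\not\ni i}x_\alpha^{|I|}\,Z'_{\lambda-e_I}\,t_I,\qquad
t_I=\sum_a\tr_{R_\kappa\otimes\Lambda^r}
\left[P_\lambda c_{\alpha a}P_\mu c^+_{\alpha a}\right],
\label{wI}
\end{equation}
where $\kappa=\lambda-e_I$ is admissible. Recoupling coefficients such as
$t_I$ are known to have a product form \cite{BB}. We derive the one we need.

On $R_\kappa\otimes\Lambda^r\otimes\mathbb{C}^n$ consider the invariant
operators $\Omega=\sum_{ab}E_{ab}\otimes|b\rangle\langle a|$, its analog
$\Omega'$ built from $E'_{ab}$, and $Q=A^+A$. The anticommutation relations
give
\begin{equation}
Q=\sum_{ab}c_{\alpha b}c^+_{\alpha a}\otimes|b\rangle\langle a|
=1+\Omega'-\Omega .
\label{Q}
\end{equation}
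We restrict these operators to the multiplicity space of $R_\mu$. There $Q$
has rank at most one, because $R_\mu$ occurs once in
$R_\kappa\otimes\Lambda^{r+1}$. Put $K=I\cup\{i\}$, so that $\mu=\kappa+e_K$,
and $p_j=\kappa_j-j+1$. By Eq.\ (\ref{Weyl}), an operator of the form
$\Omega$ has on $R_{\eta+e_j}\subset R_\eta\otimes\mathbb{C}^n$ the value
$(C_{\eta+e_j}-C_\eta-n)/2=\eta_j-j+1$. If we couple $R_\kappa$ first to
$\Lambda^r$, we get a basis labeled by those $j\in K$ for which $\mu-e_j$ is
admissible. In it $\Omega$ is diagonal with entries $p_j$, and
$t_I=d_\mu Q_{ii}$. If we couple $R_\kappa$ first to $\mathbb{C}^n$, we get a
basis labeled by those $j\in K$ for which $\kappa+e_j$ is admissible. In it
$\Omega'$ is diagonal with entries $p_j$. Therefore
\begin{equation}
1-\sum_j\frac{Q_{jj}}{\zeta-p_j}
=\frac{\det(\zeta-\Omega-Q)}{\det(\zeta-\Omega)}
=\frac{\det(\zeta-1-\Omega')}{\det(\zeta-\Omega)}
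=\prod_{j\in K}\frac{\zeta-p_j-1}{\zeta-p_j}.
\label{rank}
\end{equation}
The first equality uses the rank of $Q$. In the last one we have added the
factors with inadmissible labels, which cancel in pairs. Indeed, a label $j$
is missing from the numerator exactly when $j-1,j\in K$ and
$\kappa_{j-1}=\kappa_j$. This is also the condition for $j-1$ to be missing
from the denominator, and it implies $p_{j-1}=p_j+1$.

We take the residue of Eq.\ (\ref{rank}) at $\zeta=p_i=\ell_i$. Since
$p_j=\ell_j-1$ for $j\in I$, and
$d_\mu/d_\lambda=\prod_{j\ne i}[1+1/(\ell_i-\ell_j)]$, we find
\begin{equation}
t_I=d_\mu\prod_{j\in I}\left(1-\frac1{p_i-p_j}\right)
=d_\lambda\prod_{j\notin I,\ j\ne i}\left(1+\frac1{\ell_i-\ell_j}\right).
\label{t}
\end{equation}
The sum in Eq.\ (\ref{wI}) can now be done. With the last expression for
$t_I$ it may be extended to all $I\not\ni i$, because the determinant
$Z'_{\lambda-e_I}$ has two equal rows when $\lambda-e_I$ is inadmissible. A
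determinant is linear in each row, so the sum is $d_\lambda$ times a single
determinant. Its row $i$ is $z'_{\ell_i+k-1}$, and its row $j\neq i$ is
\[
\left(1+\frac1{\ell_i-\ell_j}\right)z'_{\ell_j+k-1}+x_\alpha z'_{\ell_j+k-2}
=z_{\ell_j+k-1}+\frac{z'_{\ell_j+k-1}}{\ell_i-\ell_j}.
\]
We arrive at
\begin{equation}
w_{\lambda i}=d_\lambda\Res_{\zeta=\ell_i}\ \det_{1\le j,k\le n}
\left[z_{\ell_j+k-1}+\frac{z'_{\ell_j+k-1}}{\zeta-\ell_j}\right].
\label{w}
\end{equation}
If $\lambda+e_i$ is inadmissible, then $\ell_{i-1}=\ell_i+1$, rows $i-1$ and
$i$ are proportional, and the residue vanishes as it should. Equations
(\ref{Z}), (\ref{G}) and (\ref{w}) solve the model for every $n$, $W$, $T$ and
$\{\epsilon_\alpha\}$. Only the collective matrices $W_\lambda$ remain to be
diagonalized. This cannot be avoided, as their eigenvalues fix the positions
of the spectral lines.

For $n=1$ we get $w=z'_N$, the exact weight for pure charging \cite{SYL}. For
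$n=2$ we have $\lambda_{1,2}=N/2\pm S$, and the transitions $S\to S\pm1/2$
carry the weights
\begin{align}
w_{\lambda1}&=(2S+1)\left(z'_{\lambda_1}z_{\lambda_2}
-z'_{\lambda_1+1}z_{\lambda_2-1}\right)+Z'_\lambda,\nonumber\\
w_{\lambda2}&=(2S+1)\left(z_{\lambda_1}z'_{\lambda_2}
-z_{\lambda_1+1}z'_{\lambda_2-1}\right)-Z'_\lambda .
\label{n2}
\end{align}
They agree with the isotropic limit of Eq.\ (44) of Ref.\ \cite{SB}, once its
terms with $m=S$ and $m=-S-1$ are combined. By Eq.\ (\ref{G}) the same
weights serve for any anisotropy and any direction of the field. A problem of
dimension $4^L$ is thus reduced to single--spin matrices of size at most
$L+1$.

We turn to the DOS per flavor, $\nu(\epsilon)$, defined by
$-n^{-1}\sum_{\alpha a}{\cal G}^{aa}_\alpha(\tau)=\int d\epsilon\,
\nu(\epsilon)e^{-\tau\epsilon}/(1+e^{-\beta\epsilon})$. Consider first
charging and isotropic exchange,
\begin{equation}
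W=U(N)-JX,\qquad
X=\tfrac12(C-nN)=\tfrac12\sum_j\ell_j(\ell_j-1)+{\rm const},
\label{iso}
\end{equation}
with any function $U$. For $n=2$ one has $X=S(S+1)+N^2/4-N$. Now $W_\lambda$
is a number, and the transition $\lambda\to\lambda+e_i$ changes $X$ by
$\ell_i$. The sum over the $\binom{L+n}{n}$ sectors can then be carried out
as well. Define $F_{\alpha N}$ by
\begin{equation}
\sum_Nv^NF_{\alpha N}(\zeta)=\det_{1\le j,k\le n}\left[\sum_{\ell=1-n}^{L}
\ell^{\,n-j}\,v^{\ell+k-1}e^{\beta J\ell(\ell-1)/2}
\left(z_{\ell+k-1}+\frac{z'_{\ell+k-1}}{\zeta-\ell}\right)\right].
\label{F}
\end{equation}
The Cauchy--Binet formula expands the right side as a sum over
$\ell_1>\dots>\ell_n$. Each term is the product of $v^Ne^{\beta JX}$, the
Vandermonde determinant $\prod_{j<k}(\ell_j-\ell_k)\propto d_\lambda$, and
the determinant in Eq.\ (\ref{w}), up to a common constant. Comparison with
Eqs.\ (\ref{Z}) and (\ref{G}) gives
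\begin{equation}
\nu(\epsilon)=\frac{1+e^{-\beta\epsilon}}
{n\sum_Ne^{-\beta U(N)}F_{N}(\infty)}
\sum_{\alpha,N,\ell}e^{-\beta U(N)}\Res_{\zeta=\ell}F_{\alpha N}(\zeta)\;
\delta\big(\epsilon-\epsilon_\alpha-U(N+1)+U(N)+J\ell\big),
\label{nu}
\end{equation}
where $F_N(\infty)$ does not depend on $\alpha$. After multiplication by
$\prod_\ell(\zeta-\ell)$, Eq.\ (\ref{F}) is a polynomial of degree at most
$nL$ in $v$ and at most $L+n$ in $\zeta$. It is fixed by interpolation from
$(nL+1)(L+n+1)$ values of an $n\times n$ determinant. All the line strengths
are therefore obtained in a number of arithmetic operations polynomial in
both $n$ and $L$.

Zeeman and valley splittings add $\sum_bb_bE_{bb}$ to Eq.\ (\ref{iso}), and
the flavor trace is again explicit. With $W_\lambda$ denoting the zero--field
values and $y_b=e^{-\beta b_b}$, the matrix $D^{ab}$ is diagonal and
\begin{equation}
D^{aa}_{\lambda i}(\tau)=e^{-(\beta-\tau)W_\lambda-\tau(W_\mu+b_a)}
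\Res_{\zeta=\ell_i}
\frac{\det_{j,b}[\,y_b^{\ell_j}g_b(\zeta-\ell_j)]}{\det_{j,b}[\,y_b^{1-j}]},
\label{field}
\end{equation}
where $g_a(s)=1/s$ and $g_b(s)=1+y_b/[(y_b-y_a)s]$ for $b\ne a$. Equal fields
are obtained as limits. To see this take $a=n$. Under $U(n-1)$ the space
$R_\lambda$ splits into multiplets with highest weights $m_k+k$, where
$\ell_{k+1}\le m_k<\ell_k$. On each of them $(\Gamma^n_i)^+\Gamma^n_i$ is the
residue of $\prod_{k<n}(\zeta-m_k)/\prod_j(\zeta-\ell_j)$ at $\ell_i$
\cite{BB}. The trace of $\prod_by_b^{E_{bb}}$ over such a multiplet is
$y_n^N\det[v_b^{m_k}]/\det[v_b^{-k}]$, with $v_b=y_b/y_n$. The sums over the
$m_k$ telescope:
\[
\sum_{m=\ell_{k+1}}^{\ell_k-1}(\zeta-m)v_b^m
=\Phi_b(\ell_k)-\Phi_b(\ell_{k+1}),\qquad
\Phi_b(\ell)=\frac{v_b^\ell}{v_b-1}\left(\zeta-\ell+\frac{v_b}{v_b-1}\right).
\]
The determinant of these differences equals that of $\Phi_b(\ell_j)$ with a
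column of ones appended. In the same way
$\prod_{b<n}(v_b-1)\det[v_b^{-k}]=\det_{j,b\le n}[v_b^{1-j}]$. Dividing row
$j$ of the former determinant by $\zeta-\ell_j$ gives Eq.\ (\ref{field}).

The Coulomb boson appears when the spectrum is dense. Let
$f_\gamma=x_\gamma/(1+x_\gamma)$, and take at fixed $n$ and $T$ any sequence
of spectra with $\sigma^2=\sum_\gamma f_\gamma(1-f_\gamma)\to\infty$. For
levels with mean spacing $\Delta$, $\sigma^2\approx T/\Delta$. We choose the
zero of energy so that $\bar m=\sum_\gamma f_\gamma$ is an integer, absorbing
the shift in $W$, and count the $\lambda_j$ from $\bar m$. Suppose that $W$
is a fixed polynomial in $E_{ab}-\bar m\delta_{ab}$, not necessarily
isotropic, and that the lowest eigenvalue of $W_\lambda$ grows at least
linearly with $\max_j|\lambda_j|$.

We write $P_\lambda=d_\lambda\int dg\,\chi^*_\lambda(g)\det g^{-\bar m}\hat g$,
where $\hat g$ is the flavor rotation and $dg$ the Haar measure. For free
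fermions
$\sum_a\Tr[e^{-\beta H_0}\hat gc_{\alpha a}\hat hc^+_{\alpha a}]
=\tr[h(1+x_\alpha u)^{-1}]\prod_\gamma\det(1+x_\gamma u)$, with $u=hg$. Hence
\begin{align}
Z_\lambda&=Z^{[0]}\int du\,\phi(u)\chi^*_\lambda(u),\qquad
\phi(u)=\det u^{-\bar m}\prod_\gamma\det(1-f_\gamma+f_\gamma u),\nonumber\\
w_{\lambda i}&=Z^{[0]}(1-f_\alpha)d_\lambda d_\mu\int du\,dh\,\phi(u)
\chi^*_\lambda(h^{-1}u)\chi^*_\mu(h)\tr\left[h(1-f_\alpha+f_\alpha u)^{-1}\right],
\label{group}
\end{align}
where $Z^{[0]}=\Tr e^{-\beta H_0}$. Let $e^{i\theta_a}$ be the eigenvalues of
$u$. Since $|1-f+fe^{i\theta}|^2=1-4f(1-f)\sin^2(\theta/2)$, both $\phi$ and
$\phi\,(1-f_\alpha+f_\alpha u)^{-1}$ are bounded in norm by
$\exp[-2(\sigma^2-\frac14)\sum_a\sin^2(\theta_a/2)]$. For bounded
$\sigma\theta_a$, Taylor expansion gives
$\ln\phi=-\sigma^2\sum_a\theta_a^2/2+O(1/\sigma)$. It follows that
$\sigma^{n^2}\int\phi\,du$ has a positive limit, that
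$\sigma^{n^2}\int|\phi|\,du$ is bounded, and that the integrals concentrate
at $u=1$. At that point the integral over $h$ is
$\int dh\,\chi_\lambda\chi_\mu^*\tr h=1$. Thus, in units of
$Z^{[0]}\int\phi\,du$, we have $Z_\lambda\to d_\lambda$ and
$w_{\lambda i}/(1-f_\alpha)\to d_\lambda d_\mu$, uniformly in $\alpha$. As
$|\chi_\lambda|\le d_\lambda$, these two quantities are bounded by a constant
times $d_\lambda$ and $d_\lambda^2d_\mu^2$ respectively. The growth of
$W_\lambda$ then lets us take the limit term by term:
\begin{equation}
\frac{{\cal G}^{ab}_\alpha(\tau)}{{\cal G}^{[0]}_\alpha(\tau)}\to
{\cal D}^{ab}(\tau)=\frac{\sum_{\lambda,i}d_\lambda D^{ab}_{\lambda i}(\tau)}
{\sum_\lambda d_\lambda\tr e^{-\beta W_\lambda}},\qquad
{\cal G}^{[0]}_\alpha(\tau)=-(1-f_\alpha)e^{-\tau\epsilon_\alpha}.
\label{D}
\end{equation}
The KG factorization thus extends to all such $W$, with a boson that does not
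depend on the disorder. The functions on $U(n)$ contain $R_\lambda$ exactly
$d_\lambda$ times, so the denominator is the partition function of a
{\em quantum top} on $U(n)$ with Hamiltonian $W$. We write
${\cal D}=n^{-1}\sum_a{\cal D}^{aa}=\int P(d\omega)e^{-\tau\omega}$, where
$P$ is a probability measure. For a constant bare DOS $\nu^{[0]}$,
\begin{equation}
\frac{\nu(\epsilon)}{\nu^{[0]}}=\cosh\frac{\epsilon}{2T}
\int\frac{e^{-\omega/2T}P(d\omega)}{\cosh[(\epsilon-\omega)/2T]}.
\label{nuP}
\end{equation}

The direct analog of the KG interaction is $W_\lambda=VC_\lambda/2$ with
$V>0$, in which the exchange is antiferromagnetic. For it
\begin{equation}
{\cal D}(\tau)=\frac{\sum_{\lambda,i}d_\lambda d_\mu\,
e^{-V[(\beta-\tau)C_\lambda+\tau C_\mu]/2}}
{n\sum_\lambda d_\lambda^2\,e^{-\beta VC_\lambda/2}}.
\label{YM}
\end{equation}
This is the character expansion of the Wilson loop in $U(n)$ Yang--Mills
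theory on a sphere of area ${\cal A}=nV/T$, for a simple loop enclosing the
area $nV\tau$. We can therefore use what is known about that theory.

For weak interaction ($V\ll T$, $n$ fixed) Poisson summation replaces the
sums by integrals. The error in ${\cal D}$ and its derivatives is
$e^{-2\pi^2T/V}$ times a power of $T/V$. In the variables
$\xi_j=\ell_j+(n-1)/2$, the function $d_\lambda e^{-\beta VC_\lambda/4}$ is
proportional to the Slater determinant of the lowest $n$ oscillator states.
Equation (\ref{YM}) becomes the mean in that state of
$n^{-1}\sum_i\exp[\partial_{\xi_i}+(\beta/2-\tau)V\xi_i]$. The diagonal
element of each exponential in the $m$th oscillator state is
$e^{-s/2}L_m(s)$, where $L_m$ is a Laguerre polynomial and
$s=V\tau(1-\tau/\beta)$. So, as in Ref.\ \cite{BG},
\begin{equation}
{\cal D}(\tau)\simeq\frac1n\,e^{-s/2}\sum_{m=0}^{n-1}L_m(s).
\label{Lag}
\end{equation}
For $n=1$ this is the KG propagator. The first two moments of $P$ are $nV/2$
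and $nVT+O(V^2)$, and the next two are of second order in $V$. Expanding Eq.\
(\ref{nuP}) in $\omega$ at fixed $\epsilon/T$ we get the zero--bias anomaly,
$\nu/\nu^{[0]}=1-(nV/4T)\cosh^{-2}(\epsilon/2T)+O(V^2/T^2)$.

Now let $n\to\infty$ in Eq.\ (\ref{YM}) at fixed $nV$ and $T$. Dahlqvist and
Norris \cite{DN}, confirming Refs.\ \cite{DK,Bou}, proved that the Wilson
loop tends to
$(2/\pi)\int_0^\infty dx\cosh[nV(\beta/2-\tau)x]\sin[\pi\rho(x)]$. For
${\cal A}\le\pi^2$ the even density $\rho$ is the semicircle
$({\cal A}/2\pi)\sqrt{4/{\cal A}-x^2}$. For ${\cal A}>\pi^2$ it is given by
an elliptic integral and equals $1$ for $|x|\le4k{\rm K}/{\cal A}$. Here $k$
solves ${\cal A}=8{\rm E}{\rm K}-4(1-k^2){\rm K}^2$, and ${\rm K},{\rm E}$ are
the complete elliptic integrals of modulus $k$. Convergence of the Laplace
transforms for $0<\tau<\beta$ implies weak convergence of the measures, so
\begin{equation}
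e^{-\omega/2T}P(d\omega)\to
\sin\left[\pi\rho\left(\frac{\omega}{nV}\right)\right]\frac{d\omega}{\pi nV}.
\label{gap}
\end{equation}
Together with Eq.\ (\ref{nuP}) this gives the DOS at every coupling. Above
$T_c=nV/\pi^2$ the boson spectrum is a single band. Below $T_c$ it vanishes
identically for $|\omega|\le4k{\rm K}T$, and this bound tends to $nV/2$ as
$T\to0$. In this limit the blockade gap in the line of each level opens at a
sharp temperature, that of the Douglas--Kazakov transition \cite{DK}. The
total DOS remains thermally smeared.

We return to Eq.\ (\ref{iso}) with discrete levels
$\epsilon_1<\epsilon_2<\dots$, and consider zero temperature. Suppose that
one sector $\lambda$ has the lowest energy. Its lowest multiplet is generated
by the Slater determinant in which flavor $j$ fills the first $\lambda_j$
levels. This is a highest weight state also when the level $\alpha$ is
omitted, so it has $I=\{j:\lambda_j\ge\alpha\}$. By Eq.\ (\ref{t}) the
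electron addition part of the DOS is
\begin{equation}
\nu(\epsilon)=\frac1n\sum_i\sum_{\alpha>\lambda_i}
\delta\big(\epsilon-\epsilon_\alpha-U(N+1)+U(N)+J\ell_i\big)
\prod_{j\ne i,\ \lambda_j<\alpha}\left(1+\frac1{\ell_i-\ell_j}\right).
\label{T0}
\end{equation}
As an example take equidistant levels, ferromagnetic exchange $0<J<\Delta$,
and let $g=\Delta/(\Delta-J)$ be an integer. At fixed $N$ the energy is
$\frac12(\Delta-J)\sum_j(\ell_j+jg)^2+{\rm const}$. For suitable $N$ modulo
$n$, away from the band edges, the minimum has $\ell_j-\ell_{j+1}=g$. The
lines with $\alpha=\lambda_i+m$ then coincide for all $i$. Each of the first
$g-1$ peaks has the weight
\[
\frac1n\sum_{k=0}^{n-1}\prod_{r=1}^k\left(1+\frac1{rg}\right)
=\prod_{r=2}^n\left(1+\frac1{rg}\right),
\]
as induction on $n$ shows. For $n=2$, where $g=2S+1$, this is the known
exchange maximum $(4S+3)/(4S+2)$ \cite{BGK,SB}. It grows as $n^{1/g}$ with
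the number of flavors.

KG defined the quasiparticle life--time through the width of the line of one
level, which charge fluctuations make of order $\sqrt{VT}$. Deep in a Coulomb
valley only the flavor fluctuates, and we now find the resulting line. We fix
$N$ and subtract the charging energies from the line positions. The thermal
state is a mixture of multiplets labeled by $(\lambda,I)$. By the two forms
of Eq.\ (\ref{t}), each index $i$ gives one line in such a multiplet. For
$i\notin I$ it is an addition line at $\epsilon_\alpha-J\ell_i$, of weight
$n^{-1}\prod_{j\notin I,j\ne i}[1+1/(\ell_i-\ell_j)]$. For $i\in I$ it is a
removal line at $\epsilon_\alpha-J(\ell_i-1)$, of weight
$n^{-1}\prod_{j\in I,j\ne i}[1-1/(\ell_i-\ell_j)]$. The weights are bounded,
and they tend to $1/n$ when all $|\ell_i-\ell_j|$ are large, whatever
$\alpha$ and $I$ may be. We thus need only the distribution of $\lambda$.

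For infinitely many equidistant levels,
$z_m=q^{m(m+1)/2}/\prod_{r=1}^m(1-q^r)$ with $q=e^{-\beta\Delta}$. Let
$0<J<\Delta$, and send $N\to\infty$ at fixed $N$ modulo $n$. The denominators
tend to a common constant, and $Z_\lambda$ becomes a Gaussian times a
Vandermonde determinant in the $q^{\ell_j}$. The limit may be taken under the
sum over $\lambda$, since $J<\Delta$ and $Z_\lambda\le\prod_jz_{\lambda_j}$.
(The right side counts all states with $E_{jj}=\lambda_j$, the left side only
those of highest weight.) Let $\bar\ell$ be the mean of the $\ell_j$, and put
\begin{equation}
\gamma=J\sqrt{\frac{T}{\Delta-J}},\qquad
h=\frac{\Delta}{\sqrt{T(\Delta-J)}},\qquad
\xi_j=\frac{J(\ell_j-\bar\ell)}{\gamma}.
\end{equation}
The probability of $\lambda$, which is proportional to
$d_\lambda Z_\lambda e^{\beta JX}$, becomes
\begin{equation}
{\rm const}\times e^{-\sum_j\xi_j^2/2}\prod_{j<k}(\xi_j-\xi_k)\,
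\frac{\sinh[h(\xi_j-\xi_k)/2]}{h},\qquad\sum_j\xi_j=0.
\label{law}
\end{equation}
Now let $T/\Delta\to\infty$ with $h$ tending to a finite value, possibly
zero. The lattice of allowed $\xi$ has spacing $\sqrt{(\Delta-J)/T}\to0$, so
the distribution converges to the continuous density (\ref{law}). In
particular all $|\ell_i-\ell_j|$ diverge in probability. By the
Harish-Chandra--Itzykson--Zuber formula \cite{IZ}, Eq.\ (\ref{law}) is the
joint density of the eigenvalues of
\[
Y=Y_0+h\,{\rm diag}\left(\tfrac{n-1}2,\tfrac{n-3}2,\dots,-\tfrac{n-1}2\right),
\]
where $Y_0$ is a traceless Hermitian matrix with the weight
$e^{-\tr Y_0^2/2}$. This density is symmetric under $\xi\to-\xi$. In the
variable $\xi=(\epsilon-\epsilon_\alpha+J\bar\ell)/\gamma$, the spectral
function of any level therefore converges weakly to
\begin{equation}
\frac1n\left\langle\tr\delta(\xi-Y)\right\rangle,\qquad\mbox{whence}\qquad
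\frac1{\tau_{qp}}=\gamma\sqrt{(n^2-1)\left(\frac1n+\frac{h^2}{12}\right)}.
\label{qp}
\end{equation}
Here $1/\tau_{qp}$ is the root mean square width of the limiting line. It
describes a thermal distribution of sharp transitions, and not inelastic
decay. At fixed $J/\Delta$ one has $h\to0$, and the line is the level density
of the traceless Gaussian unitary ensemble; for $n=2$ it is proportional to
$\xi^2e^{-\xi^2}$. That ensemble is known to govern the fluctuations of Young
diagrams in large tensor powers \cite{Kup}. Equation (\ref{qp}) makes it
visible in tunneling, and adds the source term $h$, which matters near the
Stoner threshold.

We close with the range of the solution. The interaction $W$ may also contain
the Hamiltonian of an external system and any coupling of that system to the
$E_{ab}$, provided $e^{-\beta W_\lambda}$ has a finite trace. Examples are
the modes of a circuit \cite{env}, a cavity, or a uniformly coupled local
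spin. The derivation of Eqs.\ (\ref{Z}), (\ref{G}) and (\ref{w}) is then
unchanged, except that $\tr$ includes the external states. Two effects are
not covered: strong tunneling to the leads, and the Cooper channel, which
does not commute with $H_0$. For the latter, exact single--electron matrix
elements between Bethe states have recently been obtained \cite{JKKL}, but we
do not have a thermal summation comparable to Eq.\ (\ref{w}).

\end{document}
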